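\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\hhat}{\hat{h}_{\varphi}}
\newcommand{\Berk}{\PP^1_{\mathrm{Berk},v}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\tx}{\tilde{x}}
\newcommand{\ty}{\tilde{y}}
\newcommand{\eps}{\varepsilon}

\newenvironment{notation}
 {\begin{list}{}{\setlength{\labelwidth}{4em}\setlength{\labelsep}{1em}
  \setlength{\leftmargin}{5em}\setlength{\itemsep}{2pt}}}
 {\end{list}}

\begin{document}

\title[Equidistribution and iterated preimages]
{Equidistribution of Small Points, Iterated Preimages, and the Product Formula}
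\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varphi$ be a rational map of degree at least $2$ over a number field.
We give an elementary proof that Galois orbits of points whose canonical
heights tend to zero are equidistributed on the Berkovich projective line at
every place, a theorem of Baker--Rumely, Chambert-Loir, and
Favre--Rivera-Letelier. The same argument constructs the limit measure and
gives a rate of convergence.

The proof compares a Galois orbit with a second finite set, the fibre of an
iterate of $\varphi$ over a well-chosen integer. Its ingredients are (i) the
product formula, which bounds the energy of the difference of the two sets from
above, and (ii) the power series for $-\log(1-t)$, which bounds that energy from
below by a sum of squares. It needs no Green's functions, capacities, or
potential theory. A Laplacian appears only afterwards, to check that the limit
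is the measure defined by Baker and Rumely.
\end{abstract}

\maketitle

Let $\varphi$ be a rational map of degree $d\ge 2$ over a number field $k$, and
let $\hhat$ be its canonical height. Suppose that $z_1,z_2,\ldots$ are distinct
points of $\PP^1(\kbar)$ with $\hhat(z_n)\to 0$. The main theorem of Baker and
Rumely's paper \cite{BR} asserts that, at any place $v$ of $k$, the Galois
orbits of the $z_n$ have a limiting distribution $\mu_{\varphi,v}$ on the
Berkovich line, the same for all such sequences. Our purpose is to prove this by
estimating finite sums.

We do not construct $\mu_{\varphi,v}$ in advance. We show that averages over
Galois orbits of small points satisfy the Cauchy criterion, and take the limit
as the definition of the measure. Given an orbit $X$ with about $d^m$ points, we
choose an integer $a$ by the pigeonhole principle and put $Y=\varphi^{-m}(a)$.
At each place, the difference of the uniform measures on $X$ and $Y$ has an
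energy $E_v$, a finite sum of logarithms of chordal distances. The product
formula says that the weighted sum of the $E_v$ is at most $0$. At a place of
good reduction, $X$ can be close to $Y$ only to the extent that $\varphi^m(X)$
is close to $a$, so these places contribute at least $-2\hhat(X)-o(1)$ in total.
The finitely many remaining places therefore contribute at most
$2\hhat(X)+o(1)$. At each of them, up to a small error, $E_v$ dominates a sum of
squares which measures the discrepancy between $X$ and $Y$. Thus $X$ and $Y$
have nearly the same distribution.

\smallskip

There are two established approaches to the theorem. The proofs of Autissier
\cite{Au} (for archimedean $v$) and Chambert-Loir \cite{CL}, and Yuan's
generalization \cite{Yu}, follow Szpiro--Ullmo--Zhang \cite{SUZ} and rest on
arithmetic intersection theory. The proofs of Baker--Rumely \cite{BR} and
Favre--Rivera-Letelier \cite{FRL} follow Bilu \cite{Bi}, Rumely \cite{Ru} and
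Baker--Hsia \cite{BH}, and rest on potential theory. Baker \cite{Ba} later
replaced the capacity computation in \cite{BR} by a determinant estimate. That
version and the proof in \cite{FRL} are the simplest ones known to us. Both
first construct the canonical measure with a Laplacian, on the Riemann sphere
and on the Berkovich line. Both then need the continuity of its potential, a
normalization relating its energy to $\hhat$, and a positivity theorem for
energy integrals, together with a way of passing between finite sets and
measures of finite energy. None of these steps occurs here. At the archimedean
places and the places of bad reduction, the only local fact we use about
$\varphi$ is that it is Lipschitz. On the other hand, our argument is specific
to dynamical heights, while \cite{CL} and \cite{FRL} treat more general adelic
heights.

The closest earlier work is \cite{FRL}. From it we take the off-diagonal energy
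of a difference of two probability measures, and the use of the Cauchy--Schwarz
inequality to bound discrepancy by energy. A rate of convergence of the same
shape as ours is proved there for a larger class of test functions. Playing the
product formula against positivity of energy goes back at least to \cite{Bi},
and Fili \cite{Fi} used the energy as a metric. Obtaining the canonical measure
from iterated preimages is the idea of Brolin \cite{Br}, Lyubich \cite{Ly}, and
Freire--Lopes--Ma\~n\'e \cite{FLM}. The positive definiteness of powers of an
inner product is classical (see \cite{Sc}), expanding the logarithmic kernel in
such powers is a known device on the sphere (see \cite{Bra}), and the embedding
of ultrametric spaces in Hilbert space is due to Timan and Vestfrid \cite{TV}.
What we have not found elsewhere is the direct comparison of a Galois orbit with
a fibre (Proposition~\ref{Comparison}), which allows these devices to replace
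the potential theory.

\section{Notation}

The following conventions are in force throughout.

\begin{notation}
\item[$M_k$] the set of places of the number field $k$.
\item[$|\cdot|_v$] the absolute value at $v$ extending the usual real or
$p$-adic one on $\QQ$.
\item[$n_v$] the weight $[k_v:\QQ_v]/[k:\QQ]\le 1$. The product formula reads
$\sum_v n_v\log|\alpha|_v=0$ for $\alpha\in k^*$.
\item[$\CC_v$] a completed algebraic closure of $k_v$, with a fixed
$k$-embedding of $\kbar$.
\item[$\tx$] a lift $(x_0,x_1)\in\CC_v^2\setminus\{0\}$ of a point
$x\in\PP^1(\CC_v)$. We identify $a\in\CC_v$ with $(1:a)$, and write
$\tx\wedge\ty=x_0y_1-x_1y_0$.
\item[$\|\cdot\|_v$] the Euclidean norm on $\CC_v^2$ if $v$ is archimedean, and
the maximum norm otherwise.
\item[$\rho_v$] the chordal metric
$\rho_v(x,y)=|\tx\wedge\ty|_v/(\|\tx\|_v\|\ty\|_v)$. It takes values in $[0,1]$,
and is an ultrametric if $v$ is nonarchimedean.
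\item[$\lambda_v$] the nonnegative kernel $-\log\rho_v$.
\item[$h$] the height $h(x)=\sum_v n_v\log\|\tx\|_v$, computed over any number
field containing the coordinates of $\tx$. It is nonnegative and differs from
the Weil height by at most $\frac12\log 2$. For an integer $a$ we have
$h(a)=\frac12\log(1+a^2)$.
\item[$\varphi^m$] the $m$-th iterate of $\varphi$. It has degree $d^m$, and so
at most $2d^m-2$ critical values.
\item[$\delta(X)$] the uniform probability measure on a finite set $X$.
\item[$f(X)$] the average over $X$ of a real-valued function $f$. Likewise
$\lambda_v(x,Y)$ is the average of $\lambda_v(x,y)$ over $y\in Y$.
\end{notation}

A \emph{Galois set} is a nonempty finite subset of $\PP^1(\kbar)$ which is
stable under $\Gal(\kbar/k)$.

\section{Overview}

\subsection{Canonical heights and the Berkovich line.}

The canonical height is $\hhat=\lim_m d^{-m}\,h\circ\varphi^m$. By \cite{CS}, it
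is nonnegative and Galois invariant, and there is a constant $C_0$ such that
\begin{equation}\label{Height}
\hhat\circ\varphi=d\cdot\hhat,\qquad |\hhat-h|\le C_0 .
\end{equation}

If $v$ is archimedean, $\Berk$ means $\PP^1(\CC)$. Otherwise, the Berkovich
affine line is the locally compact Hausdorff space of multiplicative seminorms
$|\cdot|_x$ on $\CC_v[T]$ extending $|\cdot|_v$, with the topology of pointwise
convergence, and $\Berk$ is its one-point compactification (see
\cite[Chapter 2]{BRbook}). Evaluation at points embeds $\PP^1(\CC_v)$ in
$\Berk$. For each $c\in\PP^1(\CC_v)$, the function $\rho_v(\cdot,c)$ extends
continuously to $\Berk$, with values in $[0,1]$, by
\begin{equation}\label{Extension}
\rho_v(x,\infty)=\frac{1}{\max(1,|T|_x)},\qquad
\rho_v(x,c)=\frac{|T-c|_x\;\rho_v(x,\infty)}{\max(1,|c|_v)}\quad(c\ne\infty).
\end{equation}
Indeed, as $x\to\infty$ the first expression tends to $0$ and the second is
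eventually constant.

\begin{defn}
A \emph{test function of order $r\ge1$} at the place $v$ is a function on
$\Berk$ of the form
\[
f(x)=\prod_{i=1}^r\bigl(1-\rho_v(x,c_i)^2\bigr),
\qquad c_1,\ldots,c_r\in\PP^1(\CC_v).
\]
\end{defn}

\begin{lemma}\label{Density}
The constants and the test functions span a uniformly dense subspace of the
space of continuous real functions on $\Berk$.
\end{lemma}

\begin{proof}
The span is an algebra, so by the Stone--Weierstrass theorem it is enough that
the functions $\rho_v(\cdot,c)$ separate points. This is clear for archimedean
$v$. For nonarchimedean $v$, the function $\rho_v(\cdot,\infty)$ vanishes only
at $\infty$. If $x\neq\infty$, the values \eqref{Extension} determine $|T-c|_x$
for every $c\in\CC_v$. They therefore determine $x$, since polynomials over
$\CC_v$ split into linear factors.
\end{proof}

\subsection{Statement of the theorem.}

\begin{theorem}[Main Theorem]\label{Main}
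For every $v\in M_k$ there is a Radon probability measure $\mu_{\varphi,v}$ on
$\Berk$ with the following property. If $z_1,z_2,\ldots$ are distinct points of
$\PP^1(\kbar)$ with $\hhat(z_n)\to0$, and $X_n$ is the $\Gal(\kbar/k)$-orbit of
$z_n$, then $\delta(X_n)\to\mu_{\varphi,v}$ weakly.
\end{theorem}

We collect the estimates we need in \S\ref{Estimates} and deduce the theorem in
\S\ref{ProofSection}. One of these estimates does not involve $\varphi$, and is
proved separately in \S\ref{Positivity}. In \S\ref{Identification}, on which the
other sections do not depend, we check that $\mu_{\varphi,v}$ is the canonical
measure of \cite{BR}.

\section{Adelic estimates on $\PP^1$}\label{Estimates}

The first three lemmas are standard, but we include their short proofs.

\subsection{The product formula for the chordal metric.}

\begin{lemma}\label{Product}
Let $Z$ be a Galois set, and let $w:Z\times Z\to\RR$ satisfy
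$w(\tau x,\tau y)=w(x,y)$ for all $\tau\in\Gal(\kbar/k)$. Then
\[
\sum_{v\in M_k}n_v\sum_{x\ne y}w(x,y)\,\lambda_v(x,y)
=\sum_{x\ne y}w(x,y)\bigl(h(x)+h(y)\bigr),
\]
and only finitely many places contribute.
\end{lemma}

\begin{proof}
Choose lifts of the points of $Z$ over a finite Galois extension $k'/k$. For
$x\ne y$, the product formula for $\tx\wedge\ty\ne0$ gives
\[
\sum_{v'\in M_{k'}}n_{v'}\lambda_{v'}(x,y)=h(x)+h(y),
\]
with finitely many nonzero terms. Multiply by $w(x,y)$ and sum. The places $v'$
over $v$ are conjugate, so by the invariance of $w$ the sum
$\sum_{x\ne y}w(x,y)\lambda_{v'}(x,y)$ is the same for all of them. Finally,
$\sum_{v'\mid v}n_{v'}=n_v$.
\end{proof}

\subsection{The action of $\varphi$ on distances.}

Write $\varphi=(F_0:F_1)$, where $F_0,F_1$ are coprime binary forms of degree
$d$ over $k$. Put $F=(F_0,F_1)$, and let $F^m$ be its $m$-th iterate.

\begin{lemma}\label{Lipschitz}
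For each $v\in M_k$ there are constants $C_v,L_v\ge1$, with $C_v=1$ for all but
finitely many $v$, such that for all $x,y\in\PP^1(\CC_v)$:

$A)$ $C_v^{-1}\|\tx\|_v^d\le\|F(\tx)\|_v\le C_v\|\tx\|_v^d$.

$B)$ $\rho_v(\varphi(x),\varphi(y))\le L_v\,\rho_v(x,y)$.
\end{lemma}

\begin{proof}
The upper bound in A) is the triangle inequality. Since $F_0,F_1$ are coprime,
the linear map $(P,Q)\mapsto PF_0+QF_1$, from pairs of forms of degree $d-1$ to
forms of degree $2d-1$, is injective. Both spaces have dimension $2d$, so we can
write $x_i^{2d-1}=P_iF_0+Q_iF_1$ over $k$ for $i=0,1$. Hence $\|\tx\|_v^{2d-1}$
is at most a constant times $\|\tx\|_v^{d-1}\|F(\tx)\|_v$, which is the lower
bound. Both constants may be taken to be $1$ if $v$ is nonarchimedean and the
$F_i,P_i,Q_i$ have $v$-integral coefficients.

The polynomial $F(\tx)\wedge F(\ty)$ vanishes wherever the irreducible
polynomial $\tx\wedge\ty$ does, and so is divisible by it. The quotient has
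bidegree $(d-1,d-1)$, so its absolute value is at most a constant times
$\|\tx\|_v^{d-1}\|\ty\|_v^{d-1}$. Together with A), this gives B).
\end{proof}

Call $v$ \emph{good} if it is nonarchimedean and $C_v=1$. For any $v$, define
\[
G_{m,v}(x)=\log\|\tx\|_v-d^{-m}\log\|F^m(\tx)\|_v .
\]
This does not depend on the lift, and it vanishes identically if $v$ is good.

\begin{lemma}\label{Fibre}
Suppose $a\in k$ is not a critical value of $\varphi^m$, so that
$Y=\varphi^{-m}(a)$ is a Galois set with $d^m$ points.

$A)$ For each $v$ there is a constant $c=c(v,m,a)$ such that, on $\PP^1(\CC_v)$,
\[
\lambda_v(x,Y)=d^{-m}\lambda_v(\varphi^m(x),a)+G_{m,v}(x)+c .
\]

$B)$ If $v$ is good, then $\lambda_v(x,Y)\le d^{-m}\lambda_v(\varphi^m(x),a)$.
\end{lemma}

\begin{proof}
The form $F^m(\tx)\wedge\tilde a$ has degree $d^m$ and vanishes exactly on $Y$,
so it is a nonzero constant times $\prod_{y\in Y}\tx\wedge\ty$. Taking
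logarithms of absolute values gives A).

Let $v$ be good. The residue field of $\CC_v$ is infinite, so some point $x$ has
$\rho_v(x,y)=1$ for all $y\in Y$. At this point A) reads
$0=d^{-m}\lambda_v(\varphi^m(x),a)+c$. Hence $c\le0$, and B) follows.
\end{proof}

\subsection{Choosing an integer far from a finite set.}

If $a\ne b$ are integers in $[0,B)$, where $B$ is an integer, then at every
place
\begin{equation}\label{Spacing}
\rho_v(a,b)\ge B^{-2}.
\end{equation}
For archimedean $v$ this holds because $|a-b|\ge1$ and $1+a^2,\,1+b^2\le B^2$.
For nonarchimedean $v$ it holds because $\rho_v(a,b)=|a-b|_v\ge 1/|a-b|$.

\begin{lemma}\label{Pigeonhole}
Let $S\subset M_k$ and $W\subset\PP^1(\kbar)$ be finite, and let
$B>\#S\cdot\#W$ be an integer. Then there is an integer $a\in[0,B)$ such that
$\rho_v(a,z)\ge 1/(2B^2)$ for all $v\in S$ and $z\in W$.
\end{lemma}

\begin{proof}
By \eqref{Spacing} and the triangle inequality, each pair $(v,z)$ excludes at
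most one of the $B$ candidates.
\end{proof}

\subsection{The energy inequality.}

Let $X,Y\subset\PP^1(\CC_v)$ be disjoint, finite and nonempty. Put
$\sigma=1/\#X$ on $X$ and $\sigma=-1/\#Y$ on $Y$, so that $\sum_x\sigma(x)=0$,
and define
\[
E_v(X,Y)=\sum_{\substack{x,y\in X\cup Y\\ x\ne y}}
\sigma(x)\sigma(y)\,\lambda_v(x,y).
\]

\begin{prop}\label{Energy}
Suppose that $X$ and $Y$ each have at least $N\ge1$ points, and that
$\rho_v(x,y)\ge\eps>0$ for all $x\in X$ and $y\in Y$. Then every test function
$f$ of order $r$ at $v$ satisfies
\[
\frac{\bigl(f(X)-f(Y)\bigr)^2}{2r}\ \le\ E_v(X,Y)+\frac{4+\log(N/\eps^2)}{N}.
\]
In particular, the right side is nonnegative.
\end{prop}

The proof is given in \S\ref{Positivity}. No separation is required within $X$
or within $Y$, and $\eps$ enters only through its logarithm.

\section{Proof of the equidistribution theorem}\label{ProofSection}

Fix a place $v_0$, and let $S$ be the finite set consisting of $v_0$ and all
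places which are not good. In this section test functions are taken at $v_0$,
and the constants implied by $\ll$ depend only on $k$, $\varphi$ and $v_0$.

\subsection{Galois sets of comparable size.}

\begin{prop}\label{Comparison}
Let $m\ge1$, and let $X,X'$ be Galois sets whose cardinalities lie in
$[d^m,d^{m+1}]$. Then every test function $f$ of order $r$ satisfies
\[
\bigl(f(X)-f(X')\bigr)^2\ \ll\ r\,\bigl(\hhat(X)+\hhat(X')+m\,d^{-m}\bigr).
\]
\end{prop}

\begin{proof}
We compare both sets with a single fibre of $\varphi^m$. Let $W$ consist of
$\varphi^m(X\cup X')$ and the critical values of $\varphi^m$, so that
$\#W<3d^{m+1}$. Take the integer $a$ given by Lemma~\ref{Pigeonhole} with
$B=3d^{m+1}\#S$, and put $Y=\varphi^{-m}(a)$. Since $a\notin W$, the Galois set
$Y$ has $d^m$ points and is disjoint from $X$. Also $h(a)\le\log B$. Write
$E_v=E_v(X,Y)$.

First we sum over all places. Since $\sum_{y\ne x}\sigma(y)=-\sigma(x)$,
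Lemma~\ref{Product} gives
\begin{equation}\label{All}
\sum_{v\in M_k}n_vE_v
=\sum_{x\ne y}\sigma(x)\sigma(y)\bigl(h(x)+h(y)\bigr)
=-2\sum_x\sigma(x)^2h(x)\le0 .
\end{equation}

Next let $v\notin S$. The terms of $E_v$ with both points in $X$, or both in
$Y$, are nonnegative. Discarding them and using Lemma~\ref{Fibre}~B), we get
\[
-E_v\le\frac{2}{\#X}\sum_{x\in X}\lambda_v(x,Y)
\le\frac{2}{d^m\,\#X}\sum_{x\in X}\lambda_v(\varphi^m(x),a).
\]
The last expression is nonnegative at every place, so its weighted sum over
$v\notin S$ is at most its weighted sum over $M_k$. We evaluate the latter by
Lemma~\ref{Product}, applied to the pairs $(\varphi^m(x),a)$ counted with
multiplicity. With \eqref{All} and \eqref{Height}, this gives
\begin{equation}\label{Upper}
\begin{aligned}
\sum_{v\in S}n_vE_v\ \le\ -\sum_{v\notin S}n_vE_v
&\ \le\ \frac{2}{d^m\,\#X}\sum_{x\in X}\bigl(h(\varphi^m(x))+h(a)\bigr)\\
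&\ \le\ 2\hhat(X)+\frac{2(C_0+\log B)}{d^m}.
\end{aligned}
\end{equation}

Finally we turn to the places in $S$. Put $L=\max_{v\in S}L_v$ and
$\eps=L^{-m}/(2B^2)$. By Lemma~\ref{Lipschitz}~B) and the choice of $a$,
\[
\rho_v(x,y)\ \ge\ L^{-m}\rho_v(\varphi^m(x),a)\ \ge\ \eps
\qquad(v\in S,\ x\in X,\ y\in Y).
\]
So Proposition~\ref{Energy} applies at each $v\in S$, with $N=d^m$ and with
error term
\[
\eta=d^{-m}\bigl(4+\log(d^m/\eps^2)\bigr)\ \ll\ m\,d^{-m}.
\]
In particular $E_v+\eta\ge0$ for all $v\in S$. Keeping only the place $v_0$ and
using \eqref{Upper}, we obtain
\[
n_{v_0}\frac{\bigl(f(X)-f(Y)\bigr)^2}{2r}
\ \le\ \sum_{v\in S}n_v(E_v+\eta)\ \ll\ \hhat(X)+m\,d^{-m}.
\]
The same argument applies to $X'$, with the same $Y$. The proposition follows
from the triangle inequality.
\end{proof}

\subsection{The limit measure.}

\begin{theorem}\label{Rate}
There is a Radon probability measure $\mu_{\varphi,v_0}$ on
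$\PP^1_{\mathrm{Berk},v_0}$ such that:

$A)$ For every Galois set $X$ with $N\ge d$ points, and every test function $f$
of order $r$,
\[
\Bigl|f(X)-\int f\,d\mu_{\varphi,v_0}\Bigr|
\ \ll\ \sqrt{r\Bigl(\hhat(X)+\frac{\log N}{N}\Bigr)} .
\]

$B)$ If $X_n$ are Galois sets with $\#X_n\to\infty$ and $\hhat(X_n)\to0$, then
$\delta(X_n)\to\mu_{\varphi,v_0}$ weakly.
\end{theorem}

\begin{proof}
For each $m\ge1$ choose an integer $a_m\in[0,2d^m)$ which is not a critical
value of $\varphi^m$, and put $Y_m=\varphi^{-m}(a_m)$. This is a Galois set with
$d^m$ points, and by \eqref{Height},
\begin{equation}\label{SmallFibre}
\hhat(Y_m)=d^{-m}\,\hhat(a_m)\ \ll\ m\,d^{-m}.
\end{equation}
If $f$ is a test function of order $r$, Proposition~\ref{Comparison} gives
$|f(Y_m)-f(Y_{m+1})|\ll\sqrt{rm\,d^{-m}}$. These bounds are summable, so
$f(Y_m)$ has a limit $\ell(f)$, and
\begin{equation}\label{Tail}
|f(Y_m)-\ell(f)|\ \ll\ \sum_{j\ge m}\sqrt{rj\,d^{-j}}\ \ll\ \sqrt{rm\,d^{-m}} .
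\end{equation}
By Lemma~\ref{Density}, the limit $\ell(f)=\lim_m f(Y_m)$ then exists for every
continuous $f$. The functional $\ell$ is linear and positive, with $\ell(1)=1$.
By the Riesz representation theorem it is integration against a Radon
probability measure, which we call $\mu_{\varphi,v_0}$.

For A), choose $m\ge1$ with $d^m\le N<d^{m+1}$, so that
$m\,d^{-m}\ll(\log N)/N$. Apply Proposition~\ref{Comparison} to $X$ and $Y_m$,
and use \eqref{SmallFibre} and \eqref{Tail}. Part B) follows from A) and
Lemma~\ref{Density}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
By Galois invariance, $\hhat(X_n)=\hhat(z_n)\to0$. By \eqref{Height}, the
heights $h(z_n)$ are bounded. Northcott's theorem says that there are only
finitely many points of bounded height and bounded degree, so $\#X_n\to\infty$
because the $z_n$ are distinct. Now apply Theorem~\ref{Rate}~B) with $v_0=v$.
\end{proof}

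\section{Positivity of the chordal energy}\label{Positivity}

In this section we prove Proposition~\ref{Energy}. Fix a place $v$, and put
$K(x,y)=1-\rho_v(x,y)^2$.

\subsection{The kernel $K$ as an inner product.}

\begin{lemma}\label{Gram}
For every finite set $Z\subset\PP^1(\CC_v)$ there are unit vectors $e(x)$,
$x\in Z$, in a real Euclidean space such that $\langle e(x),e(y)\rangle=K(x,y)$.
\end{lemma}

\begin{proof}
If $v$ is archimedean, take the lifts $\tx$ to be column vectors of norm $1$.
Let $e(x)=\tx\tx^*$, in the space of $2\times2$ Hermitian matrices with inner
product $\operatorname{tr}(AA')$. By Lagrange's identity,
$\langle e(x),e(y)\rangle=|\tx^*\ty|^2=1-|\tx\wedge\ty|^2$.

If $v$ is nonarchimedean, let $0=t_0<t_1<\cdots<t_s=1$ include all distances
between points of $Z$. For each $i$, the condition $\rho_v(x,y)\le t_i$ is an
equivalence relation on $Z$; write $D_i(x)$ for the class of $x$. Take
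orthonormal vectors $b_{i,D}$, one for each index $i$ and each class $D$ of the
$i$-th relation, and put
\[
e(x)=\sum_{0\le i<s}\sqrt{t_{i+1}^2-t_i^2}\ \,b_{i,D_i(x)} .
\]
If $\rho_v(x,y)=t_l$, then
$\langle e(x),e(y)\rangle=\sum_{l\le i<s}(t_{i+1}^2-t_i^2)=1-t_l^2$.
\end{proof}

\subsection{Proof of Proposition~\ref{Energy}.}

Write $f=\prod_{i=1}^rK(\cdot,c_i)$, and apply Lemma~\ref{Gram} to
$X\cup Y\cup\{c_1,\ldots,c_r\}$. Let $J=\lceil N/\eps^2\rceil$, so that
$N\le J\le 2N/\eps^2$, and put
\[
u_j=\sum_{x\in X\cup Y}\sigma(x)\,e(x)^{\otimes j},\qquad
\Lambda(x,y)=\sum_{j=1}^J\frac{K(x,y)^j}{j}.
\]
Since $\langle e(x)^{\otimes j},e(y)^{\otimes j}\rangle=K(x,y)^j$, we have
\[
Q:=\sum_{x,y\in X\cup Y}\sigma(x)\sigma(y)\,\Lambda(x,y)
=\sum_{j=1}^J\frac{\|u_j\|^2}{j}\ \ge\ 0 .
\]

We first bound $Q$ from above. For $x\ne y$, the number $\Lambda(x,y)$ is a
partial sum of the series $-\log(1-K(x,y))=2\lambda_v(x,y)$, whose terms are
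nonnegative. There are three kinds of pairs.
\begin{itemize}
\item If $x=y$, then $\Lambda(x,y)\le1+\log J$. The weights $\sigma(x)^2$ of
these pairs add up to at most $2/N$.
\item If $x\ne y$ lie in the same set, their weight is positive and
$\Lambda(x,y)\le2\lambda_v(x,y)$.
\item If $x,y$ lie in different sets, their weight is negative and
\[
2\lambda_v(x,y)-\Lambda(x,y)\le\frac1J\sum_{j\ge0}(1-\eps^2)^j
=\frac{1}{J\eps^2}\le\frac1N .
\]
The weights of these pairs add up to $-2$.
\end{itemize}
Adding the three contributions gives
\begin{equation}\label{QUpper}
Q\ \le\ 2E_v(X,Y)+\frac{4+2\log J}{N}.
\end{equation}

On the other hand,
$f(X)-f(Y)=\langle u_r,\,e(c_1)\otimes\cdots\otimes e(c_r)\rangle$, and the
second vector has norm $1$. If $r\le J$, the Cauchy--Schwarz inequality gives
$(f(X)-f(Y))^2/r\le\|u_r\|^2/r\le Q$. If $r>J$, then
$(f(X)-f(Y))^2/r\le1/N$, because $0\le f\le1$. In either case, by
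\eqref{QUpper},
\[
\frac{\bigl(f(X)-f(Y)\bigr)^2}{2r}\ \le\ \frac Q2+\frac1{2N}
\ \le\ E_v(X,Y)+\frac{5/2+\log 2+\log(N/\eps^2)}{N}.
\]
Since $5/2+\log2<4$, this proves the proposition and completes the proof of
Theorem~\ref{Main}. \qed

\section{Comparison with the canonical measure}\label{Identification}

Theorem~\ref{Rate}~B) characterizes $\mu_{\varphi,v}$, so this measure does not
depend on the choices made in constructing it. Baker and Rumely define their
measure by a Laplacian, and we now check that the two agree. We fix $v$ and drop
it from the notation where convenient.

\subsection{The definition by a Laplacian.}

If $v$ is archimedean, let $\omega$ be the rotation-invariant probability
measure on the Riemann sphere. If $v$ is nonarchimedean, let $\omega$ be the
Dirac mass at the Gauss point, and put $\HH=\Berk\setminus\PP^1(\CC_v)$. In this
case $\PP^1(\CC_v)$ is dense in $\Berk$, and $\rho$ extends to the spherical
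kernel on $\Berk\times\Berk$. That kernel is symmetric, continuous in each
variable separately, and positive when either variable lies in $\HH$. For a
Radon probability measure $\nu$, put $U_\nu(x)=\int\lambda(x,y)\,d\nu(y)$. With
the sign convention of \cite{BR}, the normalized Laplacian satisfies
\begin{equation}\label{Laplace}
\Delta U_\nu=\nu-\omega .
\end{equation}
The Laplacian of a function depends only on its class in $L^1(\omega)$ in the
archimedean case, and only on its restriction to $\HH$ in the nonarchimedean
case. These facts are classical over $\CC$; for the Berkovich line see
\cite[Chapters 2, 4 and 5]{BRbook}.

The functions $G_m$ extend continuously to $\Berk$, by the same formula written
in the coordinate $T$ or $1/T$. Lemma~\ref{Lipschitz}~A) gives
$|G_{m+1}-G_m|\le d^{-m-1}\log C_v$, so they converge uniformly to a function
$G$. By construction, $\log\|\tx\|-G(x)$ is the homogeneous local height of
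\cite{BR}. The Green's function of that paper is therefore, up to normalization,
\[
g(x,y)=\lambda(x,y)-G(x)-G(y)+\text{constant},
\]
and the canonical measure $\mu_{\mathrm{can}}$ is defined there by
$\Delta_x\,g(x,y)=\delta_y-\mu_{\mathrm{can}}$. By \eqref{Laplace} with
$\nu=\delta_y$, this says that $\mu_{\mathrm{can}}=\omega+\Delta G$.

\subsection{The potential of the limit measure.}

\begin{prop}
For every place $v$, we have $\mu_{\varphi,v}=\mu_{\mathrm{can}}$.
\end{prop}

\begin{proof}
Write $\mu=\mu_{\varphi,v}$. In this proof, convergence and equality of
functions are understood in $L^1(\omega)$ if $v$ is archimedean, and pointwise
on $\HH$ otherwise. By \eqref{Laplace}, it suffices to show that $U_\mu-G$ is
constant.

If $\nu_m\to\nu$ weakly, then $U_{\nu_m}\to U_\nu$. For nonarchimedean $v$ this
holds because $\lambda(x,\cdot)$ is finite and continuous when $x\in\HH$. For
archimedean $v$, write $\lambda=\min(\lambda,R)+(\lambda-R)^+$. The first kernel
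is continuous, so its potentials converge pointwise and boundedly. The integral
of the second against $d\omega(x)$ is independent of $y$ and tends to $0$ as
$R\to\infty$.

For each $m$, choose two distinct integers $a_{m,1},a_{m,2}\in[0,2d^m)$ which
are not critical values of $\varphi^m$. Let $U_{m,i}$ be the potential of
$\delta(\varphi^{-m}(a_{m,i}))$. By \eqref{SmallFibre} and
Theorem~\ref{Rate}~B), these measures tend to $\mu$, so $U_{m,i}\to U_\mu$ for
$i=1,2$. Lemma~\ref{Fibre}~A) provides constants $c_{m,i}$ such that, for
$x\in\PP^1(\CC_v)$,
\[
U_{m,i}(x)-c_{m,i}=G_m(x)+d^{-m}\lambda(\varphi^m(x),a_{m,i}).
\]
By \eqref{Spacing}, the point $\varphi^m(x)$ is at distance at least
$1/(8d^{2m})$ from one of the two integers. Hence
\[
0\ \le\ \min_i\,(U_{m,i}-c_{m,i})-G_m\ \le\ d^{-m}\log(8d^{2m})
\]
on $\PP^1(\CC_v)$, and by continuity on all of $\Berk$. On the other hand, if
$c_m=\max_i c_{m,i}$, then
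\[
\bigl|\min_i\,(U_{m,i}-c_{m,i})-(U_\mu-c_m)\bigr|
\ \le\ \sum_{i=1}^2|U_{m,i}-U_\mu|\ \longrightarrow\ 0 .
\]
Thus $U_\mu-G-c_m\to0$. So $U_\mu-G$ is a limit of constants, and is itself
constant.
\end{proof}

\end{document}
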